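\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{The affineness of some varieties in positive characteristic and Hartshorne's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{questions}[tm]{Open questions and comments}
\newcommand{\cO}{{\cal O}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Pic}{{\rm Pic}}
\begin{document}
\maketitle

\begin{abstract}
Hartshorne's problem asks for {\em a description of the smooth varieties $Y$ with $H^i(Y,\Omega^j)=0$ for all $i>0$, $j\geq 0$}. In characteristic $0$ such a variety need not be affine, even if its tangent bundle is trivial. In characteristic $p>0$ and in every dimension we prove that 1) $Y$ is affine if its global $1$-forms are finitely generated over its global functions, 2) this finiteness assumption is not needed for parallelizable varieties and for quotients of smooth algebraic groups by smooth subgroups, and 3) an arbitrary smooth variety is affine exactly when its tensor bundles have no higher cohomology. We do not know whether the finiteness assumption in 1) can always be omitted.\\

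{\bf AMS classification index:} 14F17, 14F30, 14G17, 14R05
\end{abstract}

\section{Introduction}

{\em Hartshorne's problem} (see \cite{Ha}, p.~230) is the following one: {\em which smooth varieties $Y$ satisfy the condition}
\[ H^i(Y,\Omega^j_Y)=0~~{\rm for~all}~~i>0,~j\geq 0~?\qquad (H)\]
Affine varieties do, and the first question is whether there are others. Here a variety is a separated scheme of finite type over a field $k$. It is not assumed to be quasi-projective. A sheaf is called {\em acyclic} if its cohomology vanishes in all positive degrees.

The problem is the algebraic form of a question about Stein manifolds raised by J.-P.~Serre in \cite{Se1}. It should be compared with Serre's criterion \cite{Se2}: $Y$ is affine if and only if {\em every} coherent sheaf on it is acyclic. Condition $(H)$ tests only finitely many sheaves.

Over ${\bf C}$ there are non-affine varieties satisfying $(H)$. The first one was found by Serre, see Example~\ref{serre} below. For surfaces the complete list is known.

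\begin{tm}\label{MK}
(N.~Mohan Kumar, see \cite{MK}.) A smooth connected complex surface which satisfies $(H)$ is affine, or is Serre's surface, or is the complement in a rational surface of an anticanonical divisor of type $\tilde{D}_8$ or $\tilde{E}_8$ whose normal bundle is not torsion.
\end{tm}

Complex threefolds satisfying $(H)$ and carrying a non-constant regular function were studied by J.~Zhang in \cite{Zh1}. Other criteria of affineness can be found in \cite{GH} and \cite{Zh2}. The ones in \cite{GH} involve the cohomology of all coherent sheaves, and the one in \cite{Zh2} presupposes that there are many regular functions.

We study the problem in characteristic $p>0$ and in arbitrary dimension. Set
\[ A=H^0(Y,\cO_Y)~~,~~M=H^0(Y,\Omega^1_Y)~.\]

\begin{defi}
For a point $y\in Y$ (closed or not) with residue field $\kappa(y)$ set $e(y)=\dim_{\kappa(y)}M\otimes_A\kappa(y)$. We consider the conditions
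\[ \cO_Y~is~acyclic~~(\alpha),\qquad H^1(Y,\Omega^1_Y)=0~~(\beta),\qquad e(y)<\infty~for~all~y\in Y~~(\gamma).\]
\end{defi}

\begin{rem}\label{basechange}
Conditions $(\alpha)$ and $(\beta)$ are part of $(H)$. Condition $(\gamma)$ holds whenever the $A$-module $M$ is finitely generated. For a field extension $K/k$ one has $H^i(Y_K,\Omega^j)=H^i(Y,\Omega^j)\otimes_kK$. Hence, $e(y')=e(y)$ if $y'\in Y_K$ lies over $y$, and each of the three conditions holds for $Y_K$ exactly when it holds for $Y$.
\end{rem}

Our result, whose proof occupies Section~\ref{prtm}, is the following

\begin{tm}\label{main}
In parts 1) -- 3) let $Y$ be a smooth variety over a field of characteristic $p>0$.

1) The variety $Y$ is affine if and only if it satisfies $(\alpha)$, $(\beta)$ and $(\gamma)$. In particular, if $Y$ satisfies $(H)$ and the $A$-module $M$ is finitely generated, then $Y$ is affine.

2) If the tangent bundle $T_Y$ is trivial, then $Y$ is affine if and only if it satisfies $(\alpha)$. If $Y=G/G'$, where $G$ is a smooth connected algebraic group (not necessarily linear) and $G'$ is a smooth subgroup, then $Y$ is affine if and only if it satisfies $(\alpha)$ and $(\beta)$.

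3) The variety $Y$ is affine if and only if the bundles $T_Y^{\otimes a}\otimes(\Omega_Y^1)^{\otimes b}$ are acyclic for all $a,b\geq 0$.

4) Let ${\cal Y}$ be a smooth separated scheme of finite type over a finitely generated ${\bf Z}$-algebra $\Lambda$. Then ${\cal Y}$ is affine if and only if $\cO_{\cal Y}$ and $\Omega^1_{{\cal Y}/\Lambda}$ are acyclic and $H^0({\cal Y},\Omega^1_{{\cal Y}/\Lambda})$ is finitely generated over $H^0({\cal Y},\cO_{\cal Y})$.
\end{tm}

Thus in characteristic $p$ we solve Hartshorne's problem for the varieties satisfying $(\gamma)$. We have not been able to deduce $(\gamma)$ from $(H)$, so the problem is not settled here in full generality.

\begin{ex}\label{serre}
Let $Y$ be the universal extension of an elliptic curve $E$ by the additive group. It is a commutative algebraic group, so its tangent bundle is trivial. In characteristic $0$ this is Serre's surface. One has $A=k$ and $\cO_Y$ is acyclic, see \cite{Ha}, Chapter~VI, \S 3, and \cite{Br}. Hence, parts 1), 2) and 3) of the theorem are all false in characteristic $0$. In characteristic $p$ the multiplication by $p$ on $Y$ factors through $E$, and its image is a complete curve in $Y$.
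\end{ex}

\begin{ex}
The projective line satisfies $(\alpha)$ and $(\gamma)$. The complement of a point in the affine space of dimension $3$ satisfies $(\beta)$ and $(\gamma)$. So neither $(\alpha)$ nor $(\beta)$ can be left out in part 1).
\end{ex}

\begin{questions}
1) Does $(H)$ imply $(\gamma)$? In characteristic $p$ this is all that remains of the problem. The implication holds for complex surfaces. Indeed, the non-affine surfaces of Theorem~\ref{MK} have $A={\bf C}$ and trivial canonical bundle, and by $(H)$ their global forms compute their de Rham cohomology, so $\dim M<\infty$. Thus $(\gamma)$ excludes none of these surfaces.

2) Part 4) gives a criterion in characteristic $0$ as well. A smooth complex variety is affine exactly when it has a model over a finitely generated ring for which the conditions of part 4) hold, torsion in the cohomology being taken into account.

3) The use of the operator $R-F$ on the de Rham-Witt complex to control the Picard group comes from L.~Illusie's treatment of complete varieties, see \cite{Il}, II.5. We apply it to open varieties lying in the fibres of $Y\to{\rm Spec}\,A$. Condition $(\gamma)$ supplies the finiteness which there comes from completeness.
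\end{questions}

\section{Preparation for the proof of Theorem \protect\ref{main}}

\subsection{The facts we need}

Throughout this section $k$ is algebraically closed, of characteristic $p>0$, and $Y$ is smooth and connected. The propositions are stated here and proved in Subsection~\ref{prprop}.\\

{\bf A) De Rham-Witt forms of degree $1$.}

For a smooth variety $Y$ over $k$ one has the sheaves $W_n\Omega^1_Y$, $n\geq 1$, see \cite{Il}, Chapter~I. They are modules over the sheaves $W_n\cO_Y$ of Witt vectors of length $n$, so they are killed by $p^n$, and $W_1\Omega^1_Y=\Omega^1_Y$. There are additive maps
\[ d:W_n\cO\to W_n\Omega^1~,~~R,F:W_{n+1}\Omega^1\to W_n\Omega^1~,~~V:W_n\Omega^1\to W_{n+1}\Omega^1~,\]
all compatible with pullback. The letters $R$, $F$, $V$ denote also the usual operators on Witt vectors, and $[a]$ is the Teichm\"uller representative of a function $a$.

The map $R$ is surjective and $W(k)$-linear, and it commutes with $d$, $V$ and products. The map $F$ is semilinear with respect to the Frobenius automorphism of $W(k)$. The map $d$ kills $W_n(k)$, and $V([\lambda^p]\omega)=[\lambda]V\omega$ for $\lambda\in k$.

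Define subsheaves $B_n\subset\Omega^1_Y$ as follows: $B_1=d\cO_Y$, and $B_{n+1}$ consists of the closed forms sent into $B_n$ by the Cartier operator. Thus
\begin{equation}\label{Bn}
B_1\cong\cO/\cO^p~~,~~B_{n+1}/B_1\cong B_n~.
\end{equation}
We use the following two results.

(W1) (\cite{Il}, I.3.9.) The kernel $K_n$ of $R:W_{n+1}\Omega^1\to W_n\Omega^1$ is the sheaf $V^n\Omega^1+dV^n\cO$. There is an exact sequence
\[ 0\to\Omega^1/B_n\stackrel{V^n}{\longrightarrow}K_n\longrightarrow\cO/\cO^{p^n}\to 0\]
in which $V^n\omega+dV^nf$ is mapped to the class of $f$.

(W2) (\cite{Il}, I.3.23.2 and I.5.7.2; \cite{CSS}, \S 1.4, Lemme 2.) The map $u\mapsto d\log[u]=[u]^{-1}d[u]$ identifies the \'etale sheaf $\cO^*/\cO^{*p^n}$ with a subsheaf of $W_n\Omega^1$. One has $(R-F)d\log[u]=0$. Conversely, if a local section $\eta$ of $W_{n+1}\Omega^1$ satisfies $(R-F)\eta=0$, then $R\eta$ belongs to this subsheaf.

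Set $M_n=H^0(Y,W_n\Omega^1_Y)$, so that $M_1=M$.

\begin{prop}\label{witt}
If $Y$ satisfies $(\alpha)$ and $(\beta)$, then for every $n\geq 1$ one has $H^1(Y,W_n\Omega^1_Y)=0$, and the map $R:M_{n+1}\to M_n$ is surjective, with kernel $V^nM+dV^nA$.
\end{prop}

{\bf B) Divisibility of line bundles.}

\begin{defi}
A morphism $g:U\to Y$, where $U$ is a smooth connected variety over $k$, is called {\em vertical} if $g^*a$ is constant for every $a\in A$.
\end{defi}

\begin{prop}\label{divisible}
Suppose that $Y$ satisfies $(\alpha)$, $(\beta)$ and $(\gamma)$ and that $g:U\to Y$ is vertical. Then for every line bundle $L$ on $Y$ and every $n\geq 1$ the class of $g^*L$ belongs to $p^n\Pic(U)$.
\end{prop}

{\bf C) Big divisors and regular functions.}

Let $X$ be a smooth connected projective variety. A divisor $D$ on $X$ is {\em big} if for some $l\geq 1$ the ratios of sections of $\cO(lD)$ generate a field of transcendence degree $\dim X$. Equivalently, some positive multiple of $D$ is the sum of an ample and of an effective divisor. Hence, bigness depends only on the class of $D$ in the N\'eron-Severi group $NS(X)$. This group is finitely generated.

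We say that $U$ has a {\em good compactification} if it is the complement of a (possibly empty) divisor in such a variety $X$. By \cite{dJ}, Theorem~4.1, for every integral variety $Z$ over $k$ there exists a proper, surjective and generically finite morphism $U\to Z$ where $U$ has a good compactification.

\begin{prop}\label{functions}
Suppose that $Y$ satisfies $(\alpha)$, $(\beta)$ and $(\gamma)$. Let $g:U\to Y$ be vertical and generically finite onto its image, and let $U$ have a good compactification. Then there exist $\dim U$ algebraically independent regular functions on $U$.
\end{prop}

{\bf D) A criterion of affineness.}

The next proposition is close in spirit to the criteria in \cite{GH} and \cite{Zh2}. Its proof uses neither the smoothness of $Y$ nor the characteristic of $k$.

\begin{prop}\label{criterion}
Suppose that $\cO_Y$ is acyclic and that for every integral closed subvariety $Z\subset Y$ its normalization $\tilde{Z}$ carries $\dim Z$ algebraically independent regular functions. Then $Y$ is affine.
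\end{prop}

\subsection{Proofs of the propositions\protect\label{prprop}}

{\bf Proof of Proposition~\ref{witt}:}

$1^0$. The variety $Y$ is reduced, so $\cO^{p^n}\cong\cO$ as a sheaf of abelian groups. By $(\alpha)$, the sheaf $\cO/\cO^{p^n}$ is acyclic and the map $A\to H^0(Y,\cO/\cO^{p^n})$ is surjective.

It follows from (\ref{Bn}), by induction on $n$, that all sheaves $B_n$ are acyclic. Hence, the map $M\to H^0(Y,\Omega^1/B_n)$ is surjective, and $(\beta)$ gives $H^1(Y,\Omega^1/B_n)=0$.

$2^0$. The sequence (W1) now yields $H^1(Y,K_n)=0$. Given a global section of $K_n$, choose $a\in A$ with the same image in $\cO/\cO^{p^n}$ and subtract $dV^na$. The difference is a section of $\Omega^1/B_n$, so it is of the form $V^n\omega$, $\omega\in M$. Thus $H^0(Y,K_n)=V^nM+dV^nA$.

All claims follow, by induction on $n$, from the exact sequences
\[ 0\to K_n\to W_{n+1}\Omega^1\to W_n\Omega^1\to 0~.\qquad\Box\]

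{\bf Proof of Proposition~\ref{divisible}:}

$1^0$. Set $N_n=g^*M_n\subset H^0(U,W_n\Omega^1_U)$. {\em The $W(k)$-module $N_n$ is finitely generated.}

Denote by ${\mathfrak m}$ the kernel of $g^*:A\to k$. This homomorphism is the evaluation at any closed point of $g(U)$. So by $(\gamma)$ the space $M/{\mathfrak m}M$ is spanned by the classes of finitely many forms $\omega_1,\ldots,\omega_r$. Call a couple $(a,\omega)\in A\times M$ {\em admissible} if $a\in{\mathfrak m}$, or if $a\in k$ and $\omega$ is one of the forms $\omega_j$. The products $a\omega$ of admissible couples generate $M$ as an abelian group.

By Proposition~\ref{witt}, for each $\omega\in M$ one can choose elements $\omega^{(n)}\in M_n$ with $\omega^{(1)}=\omega$ and $R\omega^{(n+1)}=\omega^{(n)}$. Then the abelian group $M_n$ is generated by the elements
\begin{equation}\label{gens}
V^i([a]\omega^{(n-i)})~~,~~dV^i[b]\qquad(0\leq i<n,~(a,\omega)~{\rm admissible},~b\in A).
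\end{equation}
Indeed, this is true for $n=1$. Among the elements (\ref{gens}) written for $M_{n+1}$, those with $i<n$ are mapped by $R$ onto the corresponding elements of $M_n$, and those with $i=n$ generate the kernel $V^nM+dV^nA$ of $R$.

Pull the elements (\ref{gens}) back to $U$. The ones of the second kind vanish because $g^*b$ is constant. The ones of the first kind vanish if $a\in{\mathfrak m}$. The remaining ones become $[a^{1/p^i}]V^ig^*\omega_j^{(n-i)}$ with $a\in k$. So $N_n$ is generated over $W(k)$ by the $nr$ elements $V^ig^*\omega_j^{(n-i)}$.

$2^0$. {\em The map $R-F:N_{n+1}\to N_n$ is surjective.}

The map $R:N_{n+1}\to N_n$ is surjective by Proposition~\ref{witt}. Choose a $k$-linear section $s$ of the induced map $N_{n+1}/pN_{n+1}\to N_n/pN_n$. The space $N_n/pN_n$ is finite-dimensional by $1^0$, and $Fs$ is a Frobenius-semilinear endomorphism of it.

Therefore $(R-F)s={\rm id}-Fs$ is an endomorphism of a vector group whose differential is the identity. Its image is an open subgroup of a connected algebraic group. As $k$ is algebraically closed, it is surjective on $k$-points. Hence,
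\[ N_n=(R-F)N_{n+1}+pN_n~.\]
Iterating this equality and using $p^nN_n=0$ one obtains the claim.

$3^0$. Let $L$ be given by transition functions $u_{\mu\nu}$ on an open covering $\{Y_\mu\}$ of $Y$. The sections $d\log[u_{\mu\nu}]$ form a cocycle with values in $W_{n+1}\Omega^1_Y$. By Proposition~\ref{witt}, there exist $\eta_\mu\in H^0(Y_\mu,W_{n+1}\Omega^1)$ such that
\[ d\log[u_{\mu\nu}]=\eta_\mu-\eta_\nu~.\]
The left-hand side is killed by $R-F$. So the sections $(R-F)\eta_\mu$ glue to an element $\psi\in M_n$.

By $2^0$, there exists $\theta\in N_{n+1}$ with $(R-F)\theta=g^*\psi$. The sections $\eta'_\mu=g^*\eta_\mu-\theta$ satisfy
\[ (R-F)\eta'_\mu=0~~,~~\eta'_\mu-\eta'_\nu=d\log[g^*u_{\mu\nu}]~.\]
By (W2) applied to $U$, the forms $R\eta'_\mu$ are sections of the \'etale sheaf $\cO_U^*/\cO_U^{*p^n}$. Hence, the image of $g^*L$ in $H^1_{\rm et}(U,\cO^*/\cO^{*p^n})$ is zero. As $U$ is reduced, the sequence of \'etale sheaves
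\[ 1\to\cO_U^*\stackrel{p^n}{\longrightarrow}\cO_U^*\to\cO_U^*/\cO_U^{*p^n}\to 1\]
is exact. Since $H^1_{\rm et}(U,\cO^*)=\Pic(U)$, the class of $g^*L$ belongs to $p^n\Pic(U)$.~~~~$\Box$\\

{\bf Proof of Proposition~\ref{functions}:}

$1^0$. One can assume that $\dim U>0$. Write $U=X\backslash D$ with $X$ smooth and projective and $D=\sum D_i$ a reduced divisor. Choose an affine open set $Y'\subset Y$ which meets $g(U)$. As $Y$ is smooth and separated, $Y\backslash Y'$ is the support of an effective Cartier divisor $E$ (possibly zero). Denote by $\bar{E}$ the closure in $X$ of the divisor $g^*E$.

The pullbacks of the regular functions on $Y'$ generate a field of transcendence degree $\dim U$, because $g$ is generically finite onto its image. Their poles lie on $\bar{E}+D$. Hence, $\bar{E}+D$ is big.

$2^0$. The group $\Gamma=NS(X)/\sum{\bf Z}D_i$ is a finitely generated quotient of $\Pic(U)$. By Proposition~\ref{divisible} applied to $L=\cO(E)$, the class of $\bar{E}$ in $\Gamma$ is divisible by every power of $p$. So it is of finite order.

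Thus for some $m\geq 1$ the divisor $m(\bar{E}+D)$ has the same class in $NS(X)$ as a divisor $D'$ supported on $D$. This divisor $D'$ is big. The sections of $\cO(lD')$ are rational functions without poles on $U$, and for a suitable $l$ their ratios generate a field of transcendence degree $\dim U$. This proves the proposition.~~~~$\Box$\\

{\bf Proof of Proposition~\ref{criterion}:}

$1^0$. {\em On every integral closed subvariety $Z\subset Y$ there exists a regular function $f\neq 0$ such that the set $Z_f=\{f\neq 0\}$ is affine.}

Denote by $\pi:\tilde{Z}\to Z$ the normalization. Choose a non-empty normal affine open set $Z'\subset Z$ and set $\Sigma=\pi^{-1}(Z\backslash Z')$. One has $\dim\Sigma<\dim Z$. So the given algebraically independent functions on $\tilde{Z}$ satisfy a non-trivial polynomial relation on each component of $\Sigma$. The product of these relations is a non-zero regular function $h$ on $\tilde{Z}$ vanishing on $\Sigma$.

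Let $I$ be the ideal sheaf of $Z\backslash Z'$ in $Z$. The coherent sheaf $\pi_*\cO_{\tilde{Z}}/\cO_Z$ is supported on $Z\backslash Z'$, so $I^s\pi_*\cO_{\tilde{Z}}\subset\cO_Z$ for some $s$. A sufficiently high power $f$ of $h$ is a section of $I^s\pi_*\cO_{\tilde{Z}}$, hence, a regular function on $Z$. The set $Z_f=Z'_f$ is affine.

$2^0$. Suppose that $Y$ is not affine. Denote by $c$ the greatest integer such that $H^c(Y,\cG)\neq 0$ for some coherent sheaf $\cG$. By Serre's criterion, $c\geq 1$. The functor $H^c(Y,\cdot)$ is right exact on coherent sheaves. As $\cO_Y$ is acyclic, this functor vanishes on every coherent quotient of $\cO_Y^{\oplus N}$.

Among the supports of the coherent sheaves with $H^c\neq 0$ choose a minimal one, $Z$. A coherent sheaf supported on $Z$ has a finite filtration whose quotients are coherent sheaves on integral closed subvarieties of $Z$. If the sheaf has $H^c\neq 0$, then so does one of these quotients. Hence, $Z$ is irreducible, and for its reduced structure there exists a coherent $\cO_Z$-module $\cG$ with $H^c(Z,\cG)\neq 0$.

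$3^0$. Take $f$ as in $1^0$. On the affine set $Z_f$ the sheaf $\cG$ is generated by finitely many sections. After multiplication by a power of $f$ they extend to $Z$. Let $\cG'\subset\cG$ be the subsheaf generated by the extensions.

The sheaf $\cG'$ is a quotient of $\cO_Y^{\oplus N}$, so $H^c(\cG')=0$. The support of $\cG/\cG'$ is a proper closed subset of $Z$, so $H^c(\cG/\cG')=0$. Hence, $H^c(\cG)=0$, which contradicts the choice of $\cG$.~~~~$\Box$

\section{Proof of Theorem \protect\ref{main}\protect\label{prtm}}

In each part of the theorem the conditions are clearly necessary. We prove their sufficiency. Affineness can be checked after an extension of the ground field and on each connected component. So by Remark~\ref{basechange} we assume in parts 1) -- 3) that $k$ is algebraically closed and that $Y$ is connected. The three lemmas stated below are proved in Section~\ref{prlemmas}.\\

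{\bf Proof of part 1):}

$1^0$. We check the hypothesis of Proposition~\ref{criterion}. Let $Z\subset Y$ be an integral closed subvariety. The functions from $A$ need not be constant on $Z$, so we pass to a generic fibre.

Denote by $A'$ the image of $A$ in $H^0(Z,\cO_Z)$, by $K_0$ the field of fractions of $A'$ and by $K$ an algebraic closure of $K_0$. Set $Z_0=Z\otimes_{A'}K_0$. This is a localization of $Z$, hence, an integral scheme with function field $k(Z)$. It is also a closed subscheme of $Z\otimes_kK_0$, because for every affine open set ${\rm Spec}\,B\subset Z$ the map $B\otimes_kK_0\to B\otimes_{A'}K_0$ is surjective.

Let $Z_1$ be an irreducible component of $Z_0\otimes_{K_0}K$, with its reduced structure. It is a closed subvariety of $Y_K$, and it dominates $Z_0$ by flatness. The restriction to $Z_1$ of a function $a\in A$ is the constant $a|_Z\in A'\subset K$. Hence, all functions from $H^0(Y_K,\cO)=A\otimes_kK$ are constant on $Z_1$.

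$2^0$. Choose a proper, surjective and generically finite morphism $U\to Z_1$ over $K$, where $U$ has a good compactification. The composition $U\to Y_K$ is vertical, and $Y_K$ satisfies $(\alpha)$, $(\beta)$ and $(\gamma)$. By Proposition~\ref{functions}, the field $K(U)$ is algebraic over the field of fractions of $H^0(U,\cO_U)$.

The dominant morphism $U\to Z_0$ makes $k(Z)$ a subfield of $K(U)$. Denote by $\Phi\subset k(Z)$ the field of fractions of $H^0(\tilde{Z},\cO_{\tilde{Z}})$.

\begin{lm}\label{descent}
Every regular function on $U$ is algebraic over $\Phi$.
\end{lm}

It follows that $K(U)$, hence, also $k(Z)$, is algebraic over $\Phi$. So $\tilde{Z}$ carries $\dim Z$ algebraically independent regular functions. By Proposition~\ref{criterion}, $Y$ is affine.\\

{\bf Proof of part 2):}

$3^0$. If $T_Y$ is trivial, then $M$ is a free $A$-module of finite rank, and $(\beta)$ follows from $(\alpha)$. So part 1) applies.

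$4^0$. For $Y=G/G'$ we show that $(\gamma)$ always holds. As $G$ and $G'$ are smooth, the vector fields $\xi_1,\ldots,\xi_N$ defined by a basis of the Lie algebra of $G$ generate $T_Y$. Hence, the map
\[ M\to A^{\oplus N}~~,~~\omega\mapsto(\omega(\xi_1),\ldots,\omega(\xi_N))\]
is injective. The field $k(Y)$ is flat over its subring $A$. So $e(y_0)\leq N$ for the generic point $y_0$ of $Y$.

Let $y$ be any point of $Y$. For a sufficiently large algebraically closed field $K\supset k$ there exist $K$-points of $Y$ lying over $y$ and over $y_0$. They belong to the same $G(K)$-orbit, and the function $e$ on $Y_K$ is invariant under automorphisms. By Remark~\ref{basechange}, $e(y)=e(y_0)<\infty$. So part 1) applies again.\\

{\bf Proof of part 3):}

$5^0$. Set $m=\dim Y$. Let $\pi:P\to Y$ be the frame bundle of $T_Y$. It is a principal $GL_m$-bundle, and $\pi$ is an affine morphism. For a finite-dimensional rational representation $S$ of $GL_m$ denote by $S_Y$ the associated vector bundle. The bundles named in part 3) are associated with the {\em tensor spaces} $E^{\otimes a}\otimes(E^*)^{\otimes b}$, where $E=k^m$.

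\begin{lm}\label{reps}
Every finite-dimensional rational representation of $GL_m$ is a quotient of a finite direct sum of tensor spaces.
\end{lm}

Thus for every $S$ there is an exact sequence $0\to S''\to S'\to S\to 0$ with $S'_Y$ acyclic. It gives $H^i(Y,S_Y)\cong H^{i+1}(Y,S''_Y)$ for $i\geq 1$. By descending induction on $i$, all bundles $S_Y$ are acyclic.

$6^0$. The sheaf $\pi_*\cO_P$ is associated with the regular representation of $GL_m$, so it is a filtered union of bundles $S_Y$. Hence, $\cO_P$ is acyclic. In the exact sequence
\[ 0\to T_{P/Y}\to T_P\to\pi^*T_Y\to 0\]
the two outer bundles are trivial. The sequence splits because $H^1(P,\cO_P)=0$. So $T_P$ is trivial, and $P$ is affine by part 2).

Let $\cG$ be a coherent sheaf on $Y$. The sheaf $\pi^*\cG$ is generated by finitely many global sections. They lie in a finite-dimensional subrepresentation $S$ of $H^0(P,\pi^*\cG)$. The equivariant surjection $S\otimes\cO_P\to\pi^*\cG$ descends to a surjection $S_Y\to\cG$. The affineness of $Y$ results from the following

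\begin{lm}\label{quotients}
Let $X$ be a separated noetherian scheme on which every coherent sheaf is a quotient of an acyclic coherent sheaf. Then $X$ is affine.
\end{lm}

{\bf Proof of part 4):}

$7^0$. Set ${\cal A}=H^0({\cal Y},\cO_{\cal Y})$. For a finite affine covering of ${\cal Y}$ the alternating \v{C}ech complexes of $\cO_{\cal Y}$ and of $\Omega^1_{{\cal Y}/\Lambda}$ are bounded complexes of flat $\Lambda$-modules, exact in positive degrees. By descending induction on the degree, their modules of cocycles are flat. So their cohomology commutes with every base change.

Let ${\mathfrak n}$ be a maximal ideal of $\Lambda$. The field $\Lambda/{\mathfrak n}$ is finite, and by the above the fibre ${\cal Y}_{\mathfrak n}$ satisfies $(\alpha)$, $(\beta)$ and $(\gamma)$. By part 1), this fibre is affine. Its coordinate ring is ${\cal A}/{\mathfrak n}{\cal A}$.

$8^0$. A finite family of elements of ${\cal A}$ defines a morphism ${\cal Y}\to{\bf A}^N_\Lambda$. The set of points where this morphism is quasi-finite is open, and it does not decrease when the family is enlarged. Choose a family for which this set is maximal.

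By $7^0$, for each ${\mathfrak n}$ one can enlarge the family so that it embeds ${\cal Y}_{\mathfrak n}$. Hence, the maximal set contains all fibres ${\cal Y}_{\mathfrak n}$. These fibres contain all closed points of ${\cal Y}$, so the set equals ${\cal Y}$.

By Zariski's main theorem, ${\cal Y}$ is quasi-affine. Therefore every coherent sheaf on it is a quotient of a finite direct sum of copies of the acyclic sheaf $\cO_{\cal Y}$. By Lemma~\ref{quotients}, ${\cal Y}$ is affine. This completes the proof of the theorem.~~~~$\Box$

\section{Proofs of the lemmas\protect\label{prlemmas}}

{\bf Proof of Lemma~\ref{descent}:}

$1^0$. Let $\varphi\in H^0(U,\cO_U)$. Cover $Z$ by finitely many non-empty affine open sets ${\rm Spec}\,C_l$, and set $C'_l=C_l\otimes_{A'}K_0\subset k(Z)$.

The preimage of ${\rm Spec}\,C_l$ in $Z_1$ is non-empty and affine. Its coordinate ring is a quotient of $C'_l\otimes_{K_0}K$, so it is integral over $C'_l$. The morphism $U\to Z_1$ is proper, so $\varphi$ is integral over this coordinate ring, hence, over $C'_l$.

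$2^0$. Consequently, $\varphi$ is algebraic over $k(Z)$, and the coefficients of its minimal polynomial over $k(Z)$ are integral over each of the rings $C'_l$. After multiplication by a suitable non-zero element of $A'$ they become integral over each of the rings $C_l$, i.e.\ they become regular functions on $\tilde{Z}$. As $A'\subset H^0(\tilde{Z},\cO_{\tilde{Z}})$, the coefficients themselves belong to $\Phi$.~~~~$\Box$\\

{\bf Proof of Lemma~\ref{reps}:}

Denote by ${\cal C}$ the class of quotients of finite direct sums of tensor spaces. It is closed under quotients and tensor products, hence, under exterior powers. It contains all one-dimensional representations, since these are the tensor powers of $\bigwedge^mE$ and of $\bigwedge^mE^*$.

Let $S$ be a subrepresentation, of dimension $r\geq 1$, of a finite direct sum of tensor spaces. Then $S^*\in{\cal C}$, and therefore
\[ S\cong{\textstyle\bigwedge}^{r-1}S^*\otimes{\textstyle\bigwedge}^rS\in{\cal C}~.\]
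So ${\cal C}$ contains all subquotients of finite direct sums of tensor spaces. Every finite-dimensional rational representation is such a subquotient. Indeed, it embeds in a finite direct sum of copies of $k[GL_m]$, and $k[GL_m]$ is spanned by the matrix coefficients of the tensor spaces.~~~~$\Box$\\

{\bf Proof of Lemma~\ref{quotients}:}

The cohomology of coherent sheaves on $X$ vanishes in all degrees not less than the number of sets in a finite affine covering. If $X$ is not affine, then by Serre's criterion there is a greatest integer $c\geq 1$ such that $H^c(X,\cG)\neq 0$ for some coherent sheaf $\cG$. Choose an exact sequence of coherent sheaves $0\to\cG''\to\cG'\to\cG\to 0$ with $\cG'$ acyclic. Then $H^c(X,\cG)\cong H^{c+1}(X,\cG'')=0$, which is a contradiction.~~~~$\Box$

\end{document}
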